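# Non-Adaptive Interview Scheduling for Stable Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** In many matching markets, agents learn their values through interviews that are all scheduled in advance. We determine how many interviews such a schedule needs for an interim-stable matching to exist, when there are $n$ ex-ante equivalent agents on each side. The previous bounds were $\Omega(\log n)$ and $O(\log^2 n)$ per agent. We show that the answer is $\Theta(\log^2 n)$. If an interview is equally likely to raise or lower a value, then every schedule with at most $0.36\ln^2 n$ interviews per agent on average fails with high probability, whatever its structure. Disjoint complete blocks succeed with $(1/2+o(1))\ln^2 n$. We also show that when interviews can fail, the best schedule with $d$ interviews per agent leaves an $e^{-\Theta(\sqrt d)}$ fraction of the market unmatched. Finally, a second stage of interviews reduces the average number needed for interim stability to $O((\log\log n)^2)$.

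## 1 Introduction

Many entry-level labor markets are cleared by the Deferred Acceptance algorithm (DA) of Gale and Shapley (1962), the medical residency match being the best-known example (Roth and Peranson, 1999). The rankings that participants submit are formed in interviews, and interviews are expensive. The choice of who meets whom is therefore part of the design of the market.

Ashlagi, Chen, Roghani and Saberi (2025) study this choice through *interim stability*. Matched pairs must have interviewed, and no pair may block, where a pair that never met evaluates each other by prior means. Babaioff, Gil and Romm (2026) show that this goal is cheap for an adaptive scheduler. When agents are ex-ante equivalent, $2+o(1)$ interviews per applicant suffice in expectation.

Adaptivity is often unavailable, because invitations go out before the interview season starts. For such *non-adaptive* schedules, Ashlagi et al. show that $O(\log^2 n)$ random interviews per agent suffice in the ex-ante equivalent market. They note a lower bound of $\Omega(\log n)$. The question left open is whether a well-designed schedule can do better than $\log^2 n$.

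The $\log^2 n$ barrier is known for random graphs, but a designer may choose any graph. She can make interview lists overlap, chain small groups together, or give a few agents very many interviews. We show that no such choice saves more than a constant factor.

### 1.1 Overview of the Results

An agent *likes* a partner if their interview reveals a value above the prior mean. Let $\rho\in(0,1)$ be the probability of this event, taking the larger one if the two sides differ, and let
$$\tau=\ln\frac1{1-\rho}.$$
Our main result is a lower bound on the total number of interviews.

**Theorem 1.** *Fix $\varepsilon\in(0,1)$. For every non-adaptive schedule with at most $(1-\varepsilon)\,\frac{n\ln^2 n}{4\tau}$ interviews, the probability that an interim-stable matching exists is at most $n^{-\varepsilon/4+o(1)}$.*

A simple schedule comes close to this bound.

**Theorem 2.** *Fix $\varepsilon>0$. There is a non-adaptive schedule (Algorithm 1) that gives every agent at most $(1+\varepsilon)\,\frac{\ln^2 n}{4\rho}$ interviews and yields an interim-stable matching with probability $1-o(1)$.*

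For $\rho=1/2$, the two constants are $0.3606\ldots$ and $0.5$. Their ratio $\tau/\rho$ tends to $1$ as $\rho\to0$.

The proof of Theorem 1 has a step that resembles the central idea of Babaioff et al. but serves the opposite purpose. In their algorithm, a position soon holds a candidate who shuts out later arrivals. They organize the analysis around the event that every position reaches this state within a fixed number of meetings, and this keeps interviews few.

We require something similar of the $d$ positions that interview one applicant $a$. Each must shut out $a$ by the time it has been exposed to about $K$ proposals. This has probability roughly $e^{-\rho d/K}$, and it leaves two possibilities. Either $a$ is rejected by every position she likes, or one of these positions never reaches exposure $K$. In the second case, with further probability about $e^{-\tau K/\rho}$, that position receives no proposal at all. The best choice of $K$ gives a failure near $a$ with probability about $e^{-2\sqrt{\tau d}}$. The argument uses only the randomness near $a$, which is why it applies to every graph.

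The same argument bounds the loss from small schedules when interviews can fail.

**Theorem 3.** *Fix $\rho\in(0,1)$. Suppose each interview independently makes its pair mutually acceptable with probability $\rho$, and rankings are independent and uniform. Let $d\to\infty$ with $n\ge d^2$. Every schedule with at most $nd$ interviews leaves an expected fraction at least $e^{-(2+o(1))\sqrt{\tau d}}$ of the agents unmatched in a stable matching. Disjoint complete blocks with at most $d$ interviews per agent leave at most $e^{-(2-o(1))\sqrt{\rho d}}$.*

Finally, a single opportunity to adapt changes the answer.

**Proposition 4.** *With two stages of interviews, the second chosen after seeing the first, $O((\log\log n)^2)$ expected interviews per agent yield an interim-stable matching with probability $1-o(1)$.*

### 1.2 Discussion and Open Problems

Theorem 1 and the algorithm of Babaioff et al. together show that giving up adaptivity costs a factor of $\Theta(\log^2 n)$ in the number of interviews.

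We do not determine the exact leading constant: our bounds differ by the factor $\tau/\rho$. We conjecture that blocks are asymptotically optimal for every $\rho$. We also treat only balanced markets with identically distributed values. The best schedule for a given surplus of positions, and the optimality of Proposition 4, remain open.

### 1.3 Additional Related Work

The closest upper bounds are those of Ashlagi et al. (2025), who also handle tiered markets with $O(\log^3 n)$ non-adaptive interviews per agent. Allman, Ashlagi, Saberi and Yu (2025) generate interviews from signals and obtain interim stability with order $\log^2 n$ signals per agent. Their negative results concern particular signaling rules. Cole and Jangir (2025) study distributed interview selection that keeps the probability of going unmatched small.

The closest lower bounds concern random graphs. Kanoria, Min and Qian (2021) find a transition at degree $\log^2 n$ in partially connected markets, and Potukuchi and Singh (2024) sharpen it. Pittel (2024) shows that many agents stay unmatched when pairs are independently admissible with probability below $(1-\varepsilon)\ln^2 n/n$. Hence a uniformly random schedule needs about $\ln^2 n/\rho$ interviews per agent, at least, to give one whole side partners they like. This is four times what Theorem 2 uses.

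Complete blocks are the "perfect overlap" of Lee and Schwarz (2017), who identified overlap as a way to increase the number of matches. Theorem 3 compares this design with all others. Our analysis of a block uses the integral formula of Knuth (1976), in the manner of Pittel (2024). The martingale in our lower bound is an instance of the standard time change of counting processes (Meyer, 1971).

**Organization.** Section 2 gives the model. Section 3 proves Theorems 1 and 2, Section 4 proves Theorem 3, and Section 5 describes the two-stage schedule. Section 6 concludes. Proofs of the lemmas and of Proposition 4 appear in the appendix.

## 2 Preliminaries

### 2.1 Model

There is a set $\mathcal A$ of $n$ applicants and a set $\mathcal P$ of $n$ positions. Applicants' values for positions are drawn from one continuous distribution with finite mean, and positions' values for applicants from another. All values are independent, and the distributions do not depend on $n$. Every agent prefers any partner to being unmatched.

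Let $\rho_{\mathcal A},\rho_{\mathcal P}\in(0,1)$ be the probabilities that a value exceeds its mean on the two sides, and let $\rho=\max\{\rho_{\mathcal A},\rho_{\mathcal P}\}$.

A *non-adaptive schedule* is a bipartite graph $\Gamma$ on $\mathcal A\cup\mathcal P$, chosen before any value is seen. Its edges are the interviews, and each interview reveals both values of its pair. Degrees and neighborhoods $N(\cdot)$ always refer to $\Gamma$.

### 2.2 Matchings and Interim Stability

An agent's *interim utility* for a partner is the realized value if they interviewed, and the prior mean otherwise. A pair *blocks* a matching if both members strictly prefer each other, by interim utility, to their assigned outcomes.

**Definition (Interim Stability).** A matching is *interim stable* if it uses only edges of $\Gamma$ and no pair blocks it.

**Definition (Happy Agent).** An agent is *happy* if they are matched to a partner they like, and *unhappy* otherwise.

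We ignore the probability-zero events that two values coincide or that a value equals its mean. An unhappy applicant and an unhappy position who never met form a blocking pair, an observation that also underlies the lower bound of Babaioff et al. Thus:

$$\text{in an interim-stable matching, each unhappy applicant is adjacent to each unhappy position.}\tag{1}$$

We use three classical facts about markets with strict, possibly incomplete, preference lists (Gale and Shapley, 1962; McVitie and Wilson, 1971; Gale and Sotomayor, 1985).

- **(F1)** Applicant-proposing DA, in any order of proposals, returns the applicant-optimal stable matching.
- **(F2)** All stable matchings leave the same agents unmatched.
- **(F3)** Adding an applicant makes no other applicant better off in the applicant-optimal stable matching. Adding any agent increases the size of a stable matching by $0$ or $1$.

Fact (F3) follows by inserting the newcomer last, with their side proposing.

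### 2.3 Thinned Markets

**Definition (Thinned Market).** A *thinned market* on $\Gamma$ keeps each edge $e$ with probability $r_e$. Each edge also has an applicant score $\alpha_e$ and a position score $\beta_e$, both uniform on $[0,1]$. All these variables are independent. Only kept edges are acceptable, and agents prefer lower scores. We write $U$ for the number of applicants left unmatched by a stable matching.

By (F2), $U$ is well defined, and it is also the number of unmatched positions.

For a set $S$ of agents, form a market $M_S$ as follows. Keep an interviewed pair if each of its members in $S$ likes the other, and rank kept pairs by realized value.

**Lemma 5.**

1. *The acceptable pairs and rankings of $M_S$ are distributed as in a thinned market. The probability $r_e$ is the product of the liking probabilities of the endpoints of $e$ that lie in $S$.*
2. *If some interim-stable matching has at most $t$ unhappy agents in $S$, then $U(M_S)\le t$.*
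3. *If $U(M_{\mathcal A})=0$, then every stable matching of $M_{\mathcal A}$ is interim stable. The same holds for $M_{\mathcal P}$.*

## 3 Minimizing the Number of Interviews

We first analyze the block schedule, and then turn to the lower bound for arbitrary schedules.

### 3.1 The Block Schedule

By symmetry, assume in this subsection that $\rho=\rho_{\mathcal A}$.

**Algorithm 1** (Block Schedule, with an integer parameter $d\le\sqrt n$).

1. Partition the agents into blocks, each with $d$ agents from each side or $d+1$ agents from each side.
2. Interview every applicant–position pair within each block.
3. Run DA, with each applicant listing only the positions she likes.

**Lemma 6.** *For all sufficiently large $d$, the thinned market on $K_{d,d}$ with $r_e=\rho$ for every edge satisfies $\mathbb E[U]\le 81\,d^4e^{-2\sqrt{\rho d}}$.*

*Proof of Theorem 2.* Take $d=\lfloor(1+\varepsilon)\ln^2 n/(4\rho)\rfloor-1$. By Lemmas 5 and 6, the expected number of unmatched applicants is at most
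$$81\,n\,(d+1)^3e^{-2\sqrt{\rho d}}=n^{1-\sqrt{1+\varepsilon}+o(1)}=o(1).$$
When no applicant is unmatched, Lemma 5 shows that the output is interim stable. ∎

### 3.2 Lower Bound for Arbitrary Schedules

The proof has three steps. We first show that each applicant is reasonably likely to be unmatched or to have a neighbor that few applicants would reach. We then show that such a neighbor is reasonably likely to stay unmatched. Finally, we turn these local estimates into a high-probability bound on $U$.

Fix a thinned market $M$, and let $M-z$ be the market without position $z$.

**Definition (Level and Exposure).** The *level* $x_b(M)$ of applicant $b$ is her score for her partner in the applicant-optimal stable matching of $M$, or $1$ if she is unmatched. The *exposure* of position $z$ is
$$X_z=\sum_{b\in N(z)}r_{bz}\,x_b(M-z).$$

The exposure does not depend on the variables of the edges at $z$. Given all other edges, it is the expected number of applicants who find $z$ acceptable and prefer it to their outcome in $M-z$.

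Let $\mathcal F_a$ be the $\sigma$-field generated by the edges with no endpoint in $N(a)$. The following lemma is the main step.

**Lemma 7.** *Let $a$ be an applicant and $K\ge1$. Conditional on $\mathcal F_a$, with probability at least $\prod_{p\in N(a)}(1-r_{ap}/K)$, either $a$ is unmatched or $X_z\le K+1$ for some $z\in N(a)$.*

To prove it, we let $a$ make all her proposals at once, and follow each neighbor until it finds someone better than her. Next, a position with small exposure may receive no proposal.

**Lemma 8.** *Suppose $r_{bz}\le\rho$ for all $b\in N(z)$. Conditional on the edges not incident to $z$, position $z$ is unmatched with probability at least $e^{-\tau X_z/\rho}$.*

The resulting failure events at different applicants may be strongly dependent. However, redrawing the edges at $N(a)$ changes $U$ by at most $|N(a)|$, and this is enough to combine them. Given a parameter $d$, call an agent *light* if their degree is at most $d^4$.

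**Lemma 9.** *Fix $0<\rho_0\le\rho<1$ and $\delta\in(0,1)$, and let $d$ be sufficiently large in terms of these constants. Consider a thinned market with at most $(1-\delta)nd$ edges. Suppose $r_e\ge\rho_0$ for every edge, and $r_e\le\rho$ for every edge with a light endpoint. Then*
$$\mathbb E[U]\ge n\,d^{-3}e^{-2\sqrt{\tau d}},$$
*and for every $t\ge0$,*
$$\Pr[U\le t]\le\frac{(t+d)\,d^3e^{2\sqrt{\tau d}}}{n}+e^{-d}.$$

*Proof of Theorem 1.* Let $\delta=\varepsilon/2$ and $d=(1-\delta)\ln^2n/(4\tau)$. The schedule has at most $(1-\delta)nd$ edges, and $e^{2\sqrt{\tau d}}\le n^{1-\varepsilon/4}$. Let $L$ be the set of light agents.

Suppose an interim-stable matching exists. There are three cases.

- Some light position is unhappy. By (1), at most $d^4$ applicants are unhappy, so Lemma 5 gives $U(M_{\mathcal A})\le d^4$.
- Some light applicant is unhappy. In the same way, $U(M_{\mathcal P})\le d^4$.
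- No light agent is unhappy. Then $U(M_L)=0$.

Each of these three markets satisfies the hypotheses of Lemma 9 with $\rho_0=\rho_{\mathcal A}\rho_{\mathcal P}$. Taking $t=d^4$, each of the three conclusions has probability at most $n^{-\varepsilon/4+o(1)}$. ∎

*Remark.* The bound is uniform over schedules, so it also covers schedules drawn at random. If only the expected number of interviews satisfies the bound in Theorem 1, Markov's inequality shows that the failure probability is at least $\varepsilon/2-o(1)$.

## 4 Minimizing the Number of Unmatched Agents

The market in Theorem 3 is the thinned market with $r_e=\rho$ for every edge, so both bounds follow from Section 3.

*Proof of Theorem 3.* Fix $\delta\in(0,1)$ and apply Lemma 9 with $\rho_0=\rho$ and parameter $d/(1-\delta)$. For every schedule with at most $nd$ interviews,
$$\mathbb E[U]/n\ge\exp\!\big(-2\sqrt{\tau d/(1-\delta)}-O(\log d)\big).$$
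Since $\delta$ is arbitrary, this proves the lower bound. For the upper bound, use blocks of sizes $\lfloor d\rfloor-1$ and $\lfloor d\rfloor$ and apply Lemma 6. ∎

## 5 Adding a Second Stage

Theorem 3 shows why a single stage is costly. A small schedule already matches almost everyone, but the designer cannot know which agents will be left over. A second stage lets her spend $\log^2 n$ interviews only on those agents, much as Babaioff et al. treat the last few applicants separately.

The first stage runs Algorithm 1 with blocks of size $\Theta((\log\log n)^2)$. In expectation it leaves $o(n/\log^2 n)$ agents unmatched. The second stage runs Algorithm 1 on these agents with blocks of size $\Theta(\log^2 n)$, arranged so that no pair meets twice. Appendix C shows that the union of the two matchings is interim stable with high probability.

## 6 Conclusion

In a balanced market of ex-ante equivalent agents, a schedule fixed in advance needs $\Theta(\log^2 n)$ interviews per agent to support an interim-stable matching. The lower bound holds for every interview graph and for the average number of interviews. Disjoint complete blocks are within a factor $\tau/\rho$ of the best possible, which is $2\ln2$ when the median value equals the mean. Closing this last factor is the most immediate open question.

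## A Deferred Proof from Section 2

### A.1 Proof of Lemma 5

*Part 1.* Edges are kept independently with the stated probabilities. Condition on the set of kept edges. For an agent outside $S$, the values on kept edges are i.i.d. from the prior. For an agent in $S$, they are i.i.d. from the prior conditioned on exceeding its mean. Values of different agents remain independent. The rankings are therefore independent and uniform.

*Part 2.* An interim-stable matching is perfect, since otherwise an unmatched applicant and an unmatched position would block it. Delete the at most $t$ matched pairs that contain an unhappy agent of $S$. The remaining pairs are kept in $M_S$, and they form a stable matching of $M_S$ restricted to the remaining agents. By (F3), restoring the deleted agents cannot reduce the size of a stable matching. Hence $U(M_S)\le t$.

*Part 3.* Every applicant is happy, so she can only prefer a position that she has interviewed with and likes. Any blocking pair would therefore be a kept edge, contradicting stability in $M_{\mathcal A}$. The other side is symmetric. ∎

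## B Deferred Proofs from Section 3

### B.1 Proof of Lemma 6

Fix $1\le u<d$ and a matching with $m=d-u$ pairs. Condition on its edges being kept, with applicant scores $x_1,\dots,x_m$ and position scores $y_1,\dots,y_m$. The other edges block independently. The probability that the matching is stable is therefore
$$Q=\rho^m(1-\rho)^{u^2}\int_{[0,1]^{2m}}\prod_{i\ne j}(1-\rho x_iy_j)\prod_i(1-\rho x_i)^u\prod_j(1-\rho y_j)^u\,dx\,dy.$$
Put $X=\sum_ix_i$ and $T=X+u$. Using $1-s\le e^{-s}$ and integrating each $y_j$ over $[0,\infty)$ gives
$$Q\le\int_{[0,1]^m}e^{-\rho uT}\prod_j\frac1{T-x_j}\,dx.$$
Since $T-x_j\ge X$,
$$\prod_j\frac1{T-x_j}=T^{-m}\prod_j\Big(1+\frac{x_j}{T-x_j}\Big)\le e\,T^{-m}.$$
The density of $X$ is at most $X^{m-1}/(m-1)!$, and $T\ge1$. Hence
$$Q\le\frac e{(m-1)!}\int_0^m\Big(1-\frac uT\Big)^{m-1}e^{-\rho uT}\,dX.$$
We have $m-1=d-(u+1)$ and $(u+1)/T\le2$. The integrand is thus at most
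$$\exp\!\big(2u-u(d/T+\rho T)\big)\le\exp\!\big(2u-2u\sqrt{\rho d}\big).$$

There are $\binom du^2m!\le d^{2u}m!$ matchings with $m$ pairs. Writing $\theta=e^2d^2e^{-2\sqrt{\rho d}}$, we obtain
$$\Pr[U=u]\le e\,d^2\theta^u.$$
This also holds for $u=d$ when $\rho d\ge4$, because $\Pr[U=d]\le e^{-\rho d^2}\le e^{-2d\sqrt{\rho d}}$. For large $d$ we have $\theta\le1/2$, so
$$\mathbb E[U]\le e\,d^2\sum_{u\ge1}u\theta^u\le4e\,d^2\theta\le81\,d^4e^{-2\sqrt{\rho d}}.\qquad∎$$

### B.2 Proof of Lemma 7

Let $T$ be the set of positions joined to $a$ by a kept edge, and put $w_p=\beta_{ap}$ for $p\in T$. Form a market $M^+$ by replacing $a$ with one *copy* for each $p\in T$. This copy lists only $p$, and $p$ gives it score $w_p$.

A position $p\in T$ is *locked* once it has rejected its copy in DA. Write $x_b^+=x_b(M^+)$ for $b\ne a$. Let $B$ be the event that, when DA ends in $M^+$, every $p\in T$ is either locked or satisfies
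$$\sum_{b\in N(p)\setminus\{a\}}r_{bp}\,x_b^+<K.\tag{2}$$
We show that $B$ implies the conclusion of the lemma, and then bound its probability.

**Step 1: consequences of $B$.** Suppose every $p\in T$ is locked. Then each acceptable position of $a$ holds an applicant it prefers to her. The final matching of $M^+$ is thus stable in $M$ with $a$ unmatched, and (F2) applies.

Otherwise some $z\in T$ is matched to its copy and satisfies (2). We claim that for every $b\ne a$,
$$x_b(M-z)\le x_b(M^+-z)\le x_b^+.\tag{3}$$
For the second inequality, delete $z$ and its copy from the final matching of $M^+$. The result is stable in $M^+-z$, so the inequality follows from applicant-optimality.

For the first, run DA in $M-z$ and let $T'$ be the set of positions to which $a$ proposes. The same proposals form a complete run of DA in the market where $a$ is replaced by her copies for $T'$. Adding the other copies makes no applicant better off, by (F3). This proves (3).

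The term of $a$ in $X_z$ is at most $1$. By (2) and (3), $X_z\le K+1$.

**Step 2: a continuous run of DA.** Condition on $\mathcal F_a$, on the edges at $a$, and on the edges at positions in $N(a)\setminus T$. For $p\in T$ and $b\ne a$, call the edge $(b,p)$ *strong* if it is kept and $\beta_{bp}<w_p$. This has probability $r_{bp}w_p$, independently of $\alpha_{bp}$ and of the other edges. Proposals to $p$ along other edges are always rejected, so we ignore them and never reveal them.

Start with every copy held by its position, and give each other applicant $b$ a current level $\xi_b=0$. At each moment, the first applicant who is not held and has $\xi_b<1$ raises $\xi_b$ at unit speed. She proposes along an edge when $\xi_b$ reaches its score $\alpha$, and she pauses while she is held. The run ends by time $n$, and by (F1) the final levels are $x_b^+$.

A position $p\in T$ locks at its first strong proposal. Until then, all we know about each edge $(b,p)$ is that it is not a strong edge with score $\alpha_{bp}\le\xi_b$. So while $b\in N(p)$ is moving, $p$ locks at rate
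$$\frac{r_{bp}w_p}{1-r_{bp}w_p\,\xi_b}\ge r_{bp}w_p.$$
Let $H_p(t)$ be the integral of this rate up to time $t$, stopped when $p$ locks. While $p$ is unlocked,
$$H_p(t)\ge w_p\sum_{b\in N(p)\setminus\{a\}}r_{bp}\,\xi_b.\tag{4}$$

**Step 3: the probability of $B$.** For $p\in T$, define
$$f_p(t)=\begin{cases}
0,&\text{if }H_p(t)\ge w_pK,\\
1,&\text{if }H_p(t)<w_pK\text{ and }p\text{ is locked},\\
1-e^{H_p(t)-w_pK},&\text{otherwise.}
\end{cases}$$
The first two cases are absorbing. In the third, $f_p$ decreases continuously by $(1-f_p)\,dH_p$, and it jumps up by $1-f_p$ with intensity $dH_p$. Hence $f_p$ is a bounded martingale of finite variation.

Almost surely no two positions lock at the same time. The martingales $f_p$ therefore have no common jumps, and their product is a martingale. At the end of the run this product is at most $1$. By (4), it is zero unless $B$ holds. The conditional probability of $B$ is thus at least
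$$\prod_{p\in T}f_p(0)=\prod_{p\in T}\big(1-e^{-w_pK}\big).$$
Averaging over the edges at $a$, which are independent of each other and of $\mathcal F_a$, gives
$$\Pr[B\mid\mathcal F_a]\ge\prod_{p\in N(a)}\Big(1-r_{ap}\int_0^1e^{-wK}dw\Big)\ge\prod_{p\in N(a)}\Big(1-\frac{r_{ap}}K\Big).\qquad∎$$

### B.3 Proof of Lemma 8

Write $x_b=x_b(M-z)$. Suppose no kept edge $(b,z)$ has $\alpha_{bz}<x_b$. Then the applicant-optimal stable matching of $M-z$ is stable in $M$, so $z$ is unmatched by (F2). This event has conditional probability $\prod_b(1-r_{bz}x_b)$.

By concavity of the logarithm, $1-s\ge e^{-\tau s/\rho}$ for $0\le s\le\rho$. Applying this to each factor proves the claim. ∎

### B.4 Proof of Lemma 9

Set
$$K=\rho\sqrt{d/\tau},\qquad q=e^{-2\sqrt{\tau d}-\tau-\tau/\rho},\qquad\eta=e^{-d^2/16}.$$
For large $d$ we have $K\ge1$ and $\rho/K\le1/2$. Since $\ln(1-s)\ge-s-s^2$ for $0\le s\le1/2$,
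$$(1-\rho/K)^d\,e^{-\tau(K+1)/\rho}\ge q.\tag{5}$$

**Step 1: positions of high degree.** Let $A_0$ be the set of applicants of degree at most $d$. The bound on the number of edges gives $|A_0|\ge\delta n$. Call a position *crowded* if it has more than $d^2$ neighbors in $A_0$.

Each $b\in A_0$ has all her scores at least $1/(2d)$ with probability at least $1/2$, independently of the other applicants. In that case her level is at least $1/(2d)$ in every submarket. By a Chernoff bound, a crowded position $z$ has at least $d^2/4$ such neighbors, except with probability $\eta$. Its exposure is then at least $\rho_0d/8$, which exceeds $K+1$ for large $d$. Hence
$$\Pr[X_z\le K+1]\le\eta\quad\text{for every crowded }z.\tag{6}$$

At most $n/d^3$ positions are not light. Those among them that are not crowded have at most $n/d$ neighbors in $A_0$ altogether. Remove these neighbors from $A_0$, and call the remaining set $A_1$. For large $d$ we have $|A_1|\ge\delta n/2$. Every neighbor of an applicant in $A_1$ is crowded or light.

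**Step 2: the local estimate.** For $a\in A_1$, let $Y_a$ count the unmatched agents among $a$ and her uncrowded neighbors. Each of these neighbors $z$ is light, so Lemma 8 gives
$$\Pr[z\text{ is unmatched}\mid\mathcal F_a]\ge e^{-\tau(K+1)/\rho}\,\Pr[X_z\le K+1\mid\mathcal F_a].$$
Applicant $a$ is also light, so the probability in Lemma 7 is at least $(1-\rho/K)^d$. Combining these bounds with (5),
$$\mathbb E[Y_a\mid\mathcal F_a]\ge q-\sum_{\text{crowded }z\in N(a)}\Pr[X_z\le K+1\mid\mathcal F_a].$$
By (6), every event $E\in\mathcal F_a$ therefore satisfies
$$\mathbb E[Y_a\mathbf 1_E]\ge q\Pr[E]-d\eta.\tag{7}$$
An uncrowded position is counted by at most $d^2$ applicants of $A_1$. Hence, in every outcome,
$$\sum_{a\in A_1}Y_a\le(1+d^2)\,U.\tag{8}$$

**Step 3: the expectation.** Apply (7) with $E$ the whole space, sum over $A_1$, and use (8). Since $d\eta\le q/2$ for large $d$,
$$(1+d^2)\,\mathbb E[U]\ge\delta nq/4.$$
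For large $d$, this implies the first claim.

**Step 4: the tail.** Let $s_a$ be the size of a stable matching after all positions in $N(a)$ are deleted. This variable is $\mathcal F_a$-measurable, and (F3) gives $s_a\le n-U\le s_a+d$. The event $E_a=\{s_a\ge n-t-d\}$ thus lies in $\mathcal F_a$ and satisfies
$$\{U\le t\}\subseteq E_a\subseteq\{U\le t+d\}.$$
Apply (7) with $E=E_a$, sum over $A_1$, and use (8):
$$|A_1|\big(q\Pr[U\le t]-d\eta\big)\le\mathbb E\Big[\mathbf 1_{\{U\le t+d\}}\sum_{a\in A_1}Y_a\Big]\le(1+d^2)(t+d).$$
Rearranging,
$$\Pr[U\le t]\le\frac{2(1+d^2)(t+d)}{\delta nq}+\frac{d\eta}q.$$
For large $d$, this implies the second claim. ∎

## C Deferred Proof from Section 5

### C.1 Proof of Proposition 4

Assume $\rho=\rho_{\mathcal A}$. Let $d_1=\lceil2(\ln\ln n)^2/\rho\rceil$ and $d_2=\lceil\ln^2n/\rho\rceil$. Run Algorithm 1 with parameter $d_1$, and let $R$ be the number of unmatched applicants. By Lemma 6,
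$$\mathbb E[R]\le81\,n\,(d_1+1)^3(\ln n)^{-2\sqrt2}=o(n/\ln^2n).$$
Each applicant independently likes none of her interviewers with probability at least $(1-\rho)^{d_1+1}=n^{-o(1)}$. Hence $R\ge\sqrt n$ with probability $1-o(1)$. If this fails, we stop.

Each first-stage block has equally many unmatched applicants and positions. Number the unmatched agents on each side from $1$ to $R$, block by block. The numbers of a pair that has already met then differ by at most $d_1$.

Split the unmatched applicants into intervals of length $d_2$ or $d_2+1$. Give each interval the positions whose numbers are larger by $\lfloor R/2\rfloor$, modulo $R$. For large $n$, no pair in a new block has met before, so all values in these blocks are fresh. Interview and match within them as in Algorithm 1. By Lemma 6, all remaining applicants become happy with probability $1-o(1)$. The expected total number of interviews is at most
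$$n(d_1+1)+(d_2+1)\,\mathbb E[R]=O\big(n(\log\log n)^2\big).$$

It remains to check interim stability when every applicant is happy. A blocking pair $(b,p)$ must have interviewed, and $b$ must like $p$. If they met in the second stage, they block the second-stage matching, which is impossible. If they met in the first stage, then $b$ prefers $p$ to her first-stage outcome. By stability of the first-stage matching, $p$ was then matched to an applicant it prefers to $b$, and it keeps that applicant. So no pair blocks. ∎
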